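# The maximum dimension of an Engel subspace of $\mathbb M_n(F)$ of index $m$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szigeti, van den Berg, van Wyk and Ziembowski determined the maximum dimension $M(m+1,n)$ of a subalgebra of $\mathbb M_n(F)$ that is Lie nilpotent of index $m$. We prove the same bound, over every field, for arbitrary linear subspaces that satisfy only the Engel condition of index $m$. The sole exception is $\mathfrak{sl}_2$ in characteristic $2$. For $n\geqslant5$ we classify the spaces attaining the bound, over every field in the Lie nilpotent case and for $|F|\geqslant m$ in the Engel case. For large $n$ we find the exact dimension above which a Lie nilpotent subalgebra must lie in a standard block algebra. We also obtain the sharp bound for Lie solvable spaces in characteristic other than $2$. Finally, we show that the conjectured extension to artinian rings is false, and that derivations of the residue fields are the only obstruction.

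## Contents

1. Introduction
2. Preliminaries
3. The passage to local spaces
4. Engel subspaces of $\mathbb M_n(F)$: the main theorem
5. Subspaces of maximum dimension
6. Subalgebras of nearly maximum dimension
7. Lie solvable spaces and artinian rings
8. Two illustrative examples
9. Open questions

## 1. Introduction

By a theorem of Schur [15], extended to all fields by Jacobson [9], a commutative subalgebra of $\mathbb M_n(F)$ has dimension at most $\lfloor n^2/4\rfloor+1$. Both authors also studied the case of equality. Gustafson [8] found a module theoretic proof, and Cowsik [4] a version for commutative artinian rings.

The standard examples are the *block algebras* $A(k_1,\dots,k_\ell)$, where $k_1+\dots+k_\ell=n$. Such an algebra is spanned by the identity matrix $I$ and the strictly block upper triangular matrices with diagonal blocks of sizes $k_1,\dots,k_\ell$. Its dimension is $1+\sum_{i<j}k_ik_j$. Let $M(\ell,n)$ be the maximum of this number over nonnegative integers $k_i$. Given $m$, we call a block algebra *balanced* if it has $\min(m+1,n)$ nonempty blocks, whose sizes differ by at most $1$. It then has dimension $M(m+1,n)$.

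Write $[x,y]=xy-yx$ and $[x_1,\dots,x_s]=[[x_1,\dots,x_{s-1}],x_s]$. A linear subspace $L$ of $\mathbb M_n(F)$ will be called

- *Lie nilpotent of index $m$* if $[x_1,\dots,x_{m+1}]=0$ for all $x_i\in L$;
- *$m$-Engel* if $[x,{}_my]=[x,y,\dots,y]=0$, with $m$ copies of $y$, for all $x,y\in L$;
- *Lie solvable of index $m$* if $L^{(m)}=0$, where $L^{(0)}=L$ and $L^{(i+1)}=[L^{(i)},L^{(i)}]$.

We do not require $L$ to be closed under products or commutators. The first condition implies the other two.

Szigeti, van den Berg, van Wyk and Ziembowski [18] proved that a *subalgebra* which is Lie nilpotent of index $m$ has dimension at most $M(m+1,n)$. In characteristic zero, the corresponding bound for Lie algebras of nilpotent matrices is contained in work of Cagliero and Rojas [3, Section 3]. Our main theorem dispenses with any multiplicative structure and assumes only the Engel condition.

**Theorem 1.** *Let $F$ be any field and $L$ an $m$-Engel subspace of $\mathbb M_n(F)$. Then*
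$$\dim L\leqslant M(m+1,n),$$
*unless $n=2$, $m\geqslant2$, $\operatorname{char}F=2$ and $L=\mathfrak{sl}_2(F)$.*

The weaker hypothesis admits new extremal examples. Suppose that $m\geqslant3$ is a power of $\operatorname{char}F$. We call
$$A(2,k_1,\dots,k_{m-2},2)\oplus F(E_{12}+E_{n-1,n}),\qquad k_i\in\{1,2\},$$
a *linked algebra*. Here $E_{ab}$ denotes a matrix unit, and necessarily $m+2\leqslant n\leqslant2m$.

**Theorem 2.** *Let $n\geqslant5$, and let $L$ be a subspace of $\mathbb M_n(F)$ of dimension $M(m+1,n)$.*

(a) *$L$ is Lie nilpotent of index $m$ if and only if it is conjugate to a balanced block algebra.*

(b) *If $|F|\geqslant m$, then $L$ is $m$-Engel if and only if it is conjugate to a balanced block algebra or to a linked algebra.*

The block structure persists well below the maximum dimension. Call a word of length $m+1$ in noncommuting letters *null* if its coefficient in every commutator $[X_{i_1},\dots,X_{i_{m+1}}]$ of letters is zero in $F$. Let $h_F(m)$ be the largest number of distinct letters in a null word. Clearly $1\leqslant h_F(m)\leqslant m$. Duchamp and Thibon [7] proved that in characteristic zero the null words are the powers of a letter and the palindromes of even length (see also [12]). In that case, therefore,
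$$h_F(m)=1\quad(m\text{ even}),\qquad h_F(m)=\tfrac{m+1}2\quad(m\text{ odd}).$$

**Theorem 3.** *For each $m$ there is an $n_0$ such that the following holds for all $n\geqslant n_0$ and all fields $F$. Among the subalgebras of $\mathbb M_n(F)$ that are Lie nilpotent of index $m$ and cannot be conjugated into any $A(k_1,\dots,k_{m+1})$, the maximum dimension is exactly*
$$M(m+1,n-1)+h_F(m).$$

This is about $mn/(m+1)$ less than $M(m+1,n)$. For $m=1$, Shchastnyi [17] has recently obtained finer results, valid for all $n$, in terms of the nilpotency index of the radical.

Two extensions of the dimension bound are proposed in [18, Section 9]. The first concerns Lie solvability, where the correct bound is as follows.

**Theorem 4.** *If $\operatorname{char}F\neq2$, the maximum dimension of a subspace of $\mathbb M_n(F)$ that is Lie solvable of index $m$ is*
$$M(2^m,n)+\min(n,2^{m-1})-1.$$
*It is attained by a subalgebra. For subalgebras with $m\leqslant2$ the formula holds in characteristic $2$ as well.*

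This value was known for subalgebras satisfying the stronger identity $[x_1,y_1]\cdots[x_q,y_q]=0$ with $q=2^{m-1}$; see [5] and [19]. For $m=2$ and $n\geqslant2$ it equals $2+\lfloor3n^2/8\rfloor$. Whether a Lie solvable subalgebra of index $2$ can be larger was asked in [1].

The second proposal is the conjecture that $\operatorname{length}R_R\leqslant M(m+1,\operatorname{length}V)$ whenever $R$ is artinian and Lie nilpotent of index $m$, and $V$ is faithful. Since $M(m+1,2)=2$, part (b) below refutes this for every $m\geqslant2$.

**Theorem 5.** *Let $k$ be a commutative ring.*

(a) *Let $R$ be a right artinian $m$-Engel $k$-algebra with a faithful right module of length $n\geqslant1$. Then $R/J(R)$ is a product of fields. If none of them has a nonzero $k$-derivation, then $\operatorname{length}R_R\leqslant M(m+1,n)$. In particular, this inequality holds for finite rings.*

(b) *Let $K$ be a field that is a $k$-algebra with $s\geqslant1$ linearly independent $k$-derivations. Then some local artinian $k$-algebra with residue field $K$ is Lie nilpotent of index $2$, has length $s+2$, and has a faithful module of length $2$.*

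Our method is to replace a space by its initial terms and to read these as a directed graph. Several ingredients come from the literature on spaces of matrices. Leading positions were used by Meshulam [11] and by Brualdi and Chavey [2], and trace orthogonality by Mathes, Omladič and Radjavi [10]. Lemma 11 is a form of the adapted vector technique of de Seguins Pazzis, who obtained the bound $\binom n2+1$ for spaces of matrices with a single eigenvalue [16]. Degeneration in a Grassmannian was applied to related problems in [6] and [13].

Sections 3 and 4 give an elementary proof of Theorem 1. Sections 5 and 6 prove Theorems 2 and 3, and Section 7 proves Theorems 4 and 5. Section 8 shows that the restrictions in Theorem 2 cannot be dropped.

## 2. Preliminaries

Subalgebras of $\mathbb M_n(F)$ contain $I$. Matrices act on the right of row vectors, and $e_1,\dots,e_n$ is the standard basis. A bar denotes extension of scalars to the algebraic closure $\bar F$. Put
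$$d=m+1,\qquad t(n)=M(d,n)-1,\qquad t(0)=0.$$
Thus $t(n)$ is the number of edges of the complete $d$-partite graph on $n$ vertices whose parts are as equal as possible. We have
$$t(n+1)-t(n)=n-\lfloor n/d\rfloor,\qquad t(n+d)=t(n)+(d-1)n+\binom d2, \tag{1}$$
and $t(n)=\frac{d-1}{2d}n^2+O(1)$. Implied constants depend only on $m$.

By Turán's theorem [20], this graph is the only one with at least $t(n)$ edges among the graphs on $n$ vertices with no complete subgraph on $d+1$ vertices. By Rédei's theorem [14], every tournament has a path through all its vertices. Our digraphs have no loops, paths and cycles are directed, and the vertices of a path are distinct.

A *balanced order* on $\{1,\dots,n\}$ is a linearly ordered partition into $\min(d,n)$ nonempty classes whose sizes differ by at most $1$. We write $a\prec b$ if the class of $a$ precedes that of $b$, $a\sim b$ if the classes coincide, and $a\preceq b$ if either holds.

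**Lemma 6.** *Let $G$ be a digraph on $n$ vertices with no $2$-cycle and no path with $d$ edges. Then $G$ has at most $t(n)$ edges. If equality holds and $G$ has no $3$-cycle, its edges are the pairs $a\prec b$ of a balanced order.*

*Proof.* The bound follows from the theorems of Rédei and Turán. If equality holds, the underlying graph is complete multipartite with balanced parts. If moreover there is no $3$-cycle, every set of vertices from distinct parts is linearly ordered by $G$.

Suppose that $u\to v\to u'$ with $u,u'$ in the same part. Then there are $d$ parts. Choose representatives $S$ of the other $d-1$ parts, with $v\in S$. Following the order on $S\cup\{u\}$ as far as $v$, and then the order on $S\cup\{u'\}$, gives a path with $d$ edges. This is impossible. Hence all edges between two given parts have the same direction, and the parts are linearly ordered. ∎

A vector $w\in\mathbb Z^n$ grades the algebra $\mathbb M_n(F)$ by $\deg E_{ab}=w_a-w_b$. The *initial term* of a nonzero matrix is its nonzero homogeneous component of least degree. Let $\operatorname{in}_wL$ be the span of the initial terms of elements of $L$. It has the same dimension as $L$, and each of its nonzero homogeneous elements is an initial term.

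Call $w$ *generic* if the numbers $w_a-w_b$, for $a\ne b$, are distinct. Then $\operatorname{in}_wL$ is spanned by diagonal matrices and by off-diagonal units $E_{ab}$. We regard the latter as the edges $a\to b$ of a digraph.

If $F$ is algebraically closed, then $\operatorname{in}_wL=\lim_{\tau\to0}g_\tau Lg_\tau^{-1}$ in the Grassmannian, where $g_\tau=\operatorname{diag}(\tau^{w_1},\dots,\tau^{w_n})$. So $\operatorname{in}_w$ preserves every closed set of subspaces that is stable under conjugation.

By a *monic identity of degree $s$* we mean an identity $\sum_{\sigma\in S_s}c_\sigma x_{\sigma(1)}\cdots x_{\sigma(s)}=0$ with $c_{\rm id}=1$.

**Lemma 7.** (a) *An $m$-Engel space or ring satisfies a monic identity of degree $d$.*

(b) *If $L$ satisfies a monic identity of degree $s$, then so does $\operatorname{in}_wL$. Neither space contains all the matrix units along a path with $s$ edges.*

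*Proof.* For (a), use
$$\sum_{S\subseteq\{1,\dots,m\}}(-1)^{m-|S|}\Big[x,{}_m\sum_{i\in S}y_i\Big]=\sum_{\sigma\in S_m}[x,y_{\sigma(1)},\dots,y_{\sigma(m)}].$$
For (b), the value of a multilinear polynomial at the initial terms of $x_1,\dots,x_s$ is a homogeneous component of its value at $x_1,\dots,x_s$. Moreover, the units along a path have nonzero product in exactly one order. ∎

The next lemma will allow us to return from $\bar F$ to $F$.

**Lemma 8.** *Let $R$ be a subspace of $\mathbb M_n(F)$ such that $\bar R=\bar FI\oplus J'$ is an algebra with radical $J'$. Assume one of the following:*

(i) *$J'^2=0$ and $\dim R\geqslant3$;*

(ii) *for some $s\geqslant2$ we have $J'^{s+1}=0$, and some commutator of $s$ elements of $R$ is nonzero.*

*Then $R=FI\oplus J$ with $\bar J=J'$.*

*Proof.* It suffices to show that the eigenvalue $\lambda(x)$ of each nonscalar $x\in R$ lies in $F$. In case (i), choose $y\in R$ with $I,x,y$ independent. Then
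$$xy=\lambda(y)x+\lambda(x)y-\lambda(x)\lambda(y)I,$$
and the coefficients lie in $F$ because $xy\in\mathbb M_n(F)$. In case (ii), the given commutator $z$ lies in $J'^s\cap\mathbb M_n(F)$, and $zx=\lambda(x)z$. ∎

## 3. The passage to local spaces

Call a subspace of $\mathbb M_n(F)$ *local* if it contains $I$ and each of its singular elements is nilpotent.

**Lemma 9.** *If an $m$-Engel space $L$ contains $I$ and is not local, then $F^n$ is the direct sum of two nonzero $L$-invariant subspaces.*

*Proof.* Let $y\in L$ be singular but not nilpotent. By Fitting's lemma, $y=y_0\oplus y_1$, where $y_0$ is nilpotent, $y_1$ is invertible, and both blocks are present. On each off-diagonal block, the map $x\mapsto[x,y]$ is the sum of an invertible operator and a commuting nilpotent one, so it is invertible. Hence $[x,{}_my]=0$ forces $x$ to be block diagonal. ∎

**Lemma 10.** *If $a\geqslant b\geqslant1$, then $t(a+b)-t(a)-t(b)\geqslant a-\lfloor a/d\rfloor+b-1$.*

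*Proof.* By (1), the left side is
$$\sum_{s=0}^{b-1}\big(a-\lfloor(a+s)/d\rfloor+\lfloor s/d\rfloor\big).$$
The first term is $a-\lfloor a/d\rfloor$. If there are further terms, then $a\geqslant2$, and each is at least $a-\lceil a/d\rceil\geqslant1$. ∎

**Lemma 11.** *If $n\geqslant3$ and $L$ is local, some line of $F^n$ is not the image of any element of $L$.*

*Proof.* Suppose otherwise. Take an element $z_1\colon u\mapsto\varphi_1(u)v_1$ of $L$ of rank one. It is nilpotent, so $\varphi_1(v_1)=0$. Extend $v_1$ to a basis $v_1,\dots,v_n$ with $\varphi_1(v_2)\ne0$ and $\varphi_1(v_3)\ne0$. For each $i\geqslant2$, choose a nonzero $z_i\colon u\mapsto\varphi_i(u)v_i$ in $L$.

Draw an edge $j\to i$ when $\varphi_i(v_j)\ne0$. There are no loops, and every vertex has an incoming edge, so there is a cycle. A shortest cycle $C$ has no other edges among its vertices. Since vertex $1$ has two incoming edges, $C$ omits some vertex. Thus $\sum_{i\in C}z_i$ is singular. It permutes the lines $Fv_i$, $i\in C$, cyclically, so it is not nilpotent. This is a contradiction. ∎

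## 4. Engel subspaces of $\mathbb M_n(F)$: the main theorem

**Proposition 12.** *If $n\geqslant3$, a local subspace $L$ of $\mathbb M_n(F)$ satisfying a monic identity of degree $d$ has dimension at most $t(n)+1$.*

*Proof.* By Lemma 11 we may assume that no element of $L$ has image $Fe_1$. Use the generic weights $w_a=-3^{n-a}$. The units $E_{1b}$ with $b\ne1$ have smaller degree than all other units, and the units $E_{a1}$ with $a\ne1$ have larger degree than all others.

An element of $L$ whose initial term is diagonal is triangular. As $L$ is local, its diagonal entries are equal. So $\dim L-1$ is the number of edges in the digraph $G$ of $\operatorname{in}_wL$. By Lemmas 6 and 7, it is enough to show that $G$ has no $2$-cycle.

There is no edge $a\to1$, because an element with initial term $E_{a1}$ would have image $Fe_1$. Suppose that $x,y\in L$ have initial terms $E_{ab},E_{ba}$, where $a,b\geqslant2$ are distinct. Their first rows are multiples of $e_1$. We can make these rows zero by subtracting scalar matrices. This preserves the initial terms, since a matrix with nonzero diagonal has initial degree at most $0$.

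Now $x$, $y$ and $x+y$ are singular, hence nilpotent. The second coefficient $c_2$ of the characteristic polynomial satisfies
$$c_2(x+y)-c_2(x)-c_2(y)=\operatorname{tr}x\operatorname{tr}y-\operatorname{tr}(xy),$$
so $\operatorname{tr}(xy)=0$. But the component of $xy$ of degree $0$ is $E_{aa}$, so $\operatorname{tr}(xy)=1$. ∎

**Proof of Theorem 1.** The space $L+FI$ is also $m$-Engel, so we may assume that $I\in L$. We use induction on $n$, the case $n=1$ being trivial.

Let $n=2$ and $\dim L>2$. By Lemma 9, $L$ is local. Every nonzero vector is killed by a nonzero element of $L$, which must be nilpotent. Thus $L$ contains all nilpotent matrices, and these span $\mathfrak{sl}_2(F)$. Since $\mathbb M_2(F)$ is not local, $L=\mathfrak{sl}_2(F)$. Then $I\in L$ gives $\operatorname{char}F=2$, and noncommutativity gives $m\geqslant2$.

Let $n\geqslant3$. If $L$ is local, apply Proposition 12. Otherwise Lemma 9 gives invariant summands of dimensions $a\geqslant b$. By induction,
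$$\dim L\leqslant t(a)+t(b)+2+\eta,$$
where $\eta$ counts the summands on which $L$ induces the exceptional space. Put $g=t(n)-t(a)-t(b)$. We need $g\geqslant\eta+1$, and Lemma 10 provides this:

- if $a\geqslant3$, then $\eta\leqslant b-1$ and $g\geqslant b+1\geqslant\eta+2$;
- if $a=2$ and $m\geqslant2$, then $\eta\leqslant b$ and $g\geqslant b+1$;
- if $a=2$ and $m=1$, then $\eta=0$ and $g\geqslant1$. ∎

When $n\geqslant5$ we have $a\geqslant3$, so the inequality is strict for nonlocal spaces. This gives the following.

**Corollary 13.** *If $n\geqslant5$, every $m$-Engel subspace of dimension $M(d,n)$ is local.*

## 5. Subspaces of maximum dimension

For distinct indices $u_0,\dots,u_d$, let $x=\sum_{r=0}^mx_rE_{u_ru_{r+1}}$ and $y=\sum_{r=0}^my_rE_{u_ru_{r+1}}$. Then
$$[x,{}_my]=\sum_{r=0}^m(-1)^r\binom mry^rxy^{m-r}=\Big(\sum_{r=0}^m(-1)^r\binom mrx_r\prod_{s\ne r}y_s\Big)E_{u_0u_d}. \tag{2}$$
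So if an $m$-Engel space contains $E_{u_ru_{r+1}}$ together with such a $y$ having all $y_s\ne0$, then $\binom mr=0$ in $F$. In particular, $r$ is neither $0$ nor $m$.

**Lemma 14.** *A linked algebra has dimension $M(d,n)$ and is $m$-Engel, but it is not Lie nilpotent of index $m$.*

*Proof.* Its dimension is that of the balanced algebra $A(2,k_1,\dots,k_{m-2},1,1)$. Its radical $J$ is the hyperplane $x_{12}=x_{n-1,n}$ in the radical of $A(1,1,k_1,\dots,k_{m-2},1,1)$, which has $m+2$ blocks. Since $m$ is a power of the characteristic, for $x,y\in J$ we have
$$[x,{}_my]=xy^m-y^mx=(x_{12}y_{n-1,n}-y_{12}x_{n-1,n})(y^{m-1})_{2,n-1}E_{1n}=0.$$
Choose one index from each of the $m+2$ blocks, say $u_0<\dots<u_d$, and put $z=E_{12}+E_{n-1,n}$. As $m\geqslant3$,
$$[z,E_{u_1u_2},\dots,E_{u_{m-1}u_m},z]=E_{1n}\ne0.\qquad∎$$

Until the proof of Theorem 2, assume that $F$ is algebraically closed and $n\geqslant5$. Let $\mathcal X$ be the set of $m$-Engel subspaces of dimension $M(d,n)$. It is closed in the Grassmannian and stable under conjugation and transposition.

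By Corollary 13, every member of $\mathcal X$ is local. So it contains no nonscalar diagonal matrix, and no matrix whose nonzero entries form a $2$-cycle or a $3$-cycle. Lemmas 6 and 7 now give:

$(*)$ *A member of $\mathcal X$ spanned by diagonal matrices and matrix units is $FI+\operatorname{span}\{E_{ab}:a\prec b\}$ for some balanced order.*

Fix $L\in\mathcal X$ and a generic $w$, and let $\prec$ be the order belonging to $\operatorname{in}_wL$. By row reduction, $L$ has a unique basis consisting of $I$ and matrices
$$E_{ab}+\phi_{ab}\qquad(a\prec b),$$
where $\phi_{ab}$ is a combination of units $E_{ce}$ with $c\not\prec e$ and $(c,e)\ne(n,n)$. All its terms have degree greater than $\deg E_{ab}$. For each pair $a\prec b$, fix an index $c(a,b)\notin\{a,b\}$.

**Lemma 15.** *After a conjugation that preserves $\operatorname{in}_wL$, the diagonal entries of $\phi_{ab}$ in positions $b$ and $c(a,b)$ are equal, for all $a\prec b$.*

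*Proof.* If $\deg E_{ab}>0$, both entries are zero. Treat the remaining pairs in increasing order of $\gamma=\deg E_{ba}>0$.

Conjugation by $I+sE_{ba}$ preserves initial terms. Together with the subsequent row reduction, it changes $\phi_{a'b'}$ only in degrees at least $\deg E_{a'b'}+\gamma$. It therefore leaves the diagonal unchanged for the pairs already treated. It changes the diagonal of $\phi_{ab}$ by $s(E_{bb}-E_{aa})$ plus a scalar matrix. A suitable $s$ gives the required equality. ∎

**Proposition 16.** *Every $L\in\mathcal X$ is conjugate to a balanced block algebra or to a linked algebra.*

*Proof.* Normalize $L$ as in Lemma 15. If every $\phi_{ab}$ vanishes we are done, so assume otherwise. To a term $E_{ce}$ occurring in $\phi_{ab}$ assign the *weight*
$$\epsilon_c-\epsilon_e-\epsilon_a+\epsilon_b,$$
where $\epsilon_1,\dots,\epsilon_n$ is the standard basis of $\mathbb Z^n$. These weights have positive scalar product with $w$, so they generate a pointed rational cone $\Gamma$.

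Let $\varrho$ be an extreme ray of $\Gamma$. Choose $w'\in\mathbb Z^n$ that is zero on $\varrho$ and positive on $\Gamma\setminus\varrho$. Then $L'=\operatorname{in}_{w'}L$ belongs to $\mathcal X$. It has a basis consisting of $I$ and the matrices $E_{ab}+\phi'_{ab}$, where $\phi'_{ab}$ retains the terms whose weights lie on $\varrho$.

Applying $(*)$ to $\operatorname{in}_{-w}L'$ yields the following *exchange principle*. Suppose that all terms of the $\phi'_{ab}$ are off-diagonal and have the same weight. Replace each pair $(a,b)$ with $\phi'_{ab}\neq0$ by the position of the single entry of $\phi'_{ab}$. Then $\prec$ becomes another balanced order $\prec'$.

*Step 1: $\varrho$ contains no vector $\epsilon_j-\epsilon_i$ with $i\ne j$.*

Suppose it does. The possible terms are:

- diagonal units and $E_{ji}$, in $\phi'_{ij}$;
- $E_{jb}$ in $\phi'_{ib}$, where $i\prec b\preceq j$ and $b\ne j$;
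- $E_{ai}$ in $\phi'_{aj}$, where $i\preceq a\prec j$ and $a\ne i$.

In all cases $i\prec j$. By Lemma 15, subtracting a scalar from $E_{ij}+\phi'_{ij}$ makes its diagonal entries in positions $j$ and $c(i,j)$ zero. The resulting matrix has a zero row, so it is nilpotent. It is diagonal apart from a block $\left(\begin{smallmatrix}*&1\\ *&0\end{smallmatrix}\right)$ on $\{i,j\}$, so it equals $E_{ij}$. Hence $\phi'_{ij}=0$.

Thus a term of the second or third kind occurs, and the exchange principle applies. Either $i\prec'j\prec'b$ with $i\not\prec'b$, or $a\prec'i\prec'j$ with $a\not\prec'j$. Both contradict transitivity.

*Step 2: the remaining rays.*

By Step 1, $\varrho$ contains a weight $\mu=\epsilon_j+\epsilon_k-\epsilon_i-\epsilon_l$, where $\{i,l\}\cap\{j,k\}=\emptyset$ and $S=\{i,j,k,l\}$ has three or four elements. No other positive multiple of $\mu$ can be a weight. Choose the notation so that
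$$z=E_{ij}+sE_{kl}\in L',\qquad s\ne0,\quad i\prec j,\quad l\preceq k.$$
The only possible terms are $E_{kl},E_{ji},E_{jl},E_{ki}$, occurring in $\phi'_{ij},\phi'_{lk},\phi'_{ik},\phi'_{lj}$ respectively.

The exchange principle gives an order $\prec'$ with $i\not\prec'j$ and $k\prec'l$. It agrees with $\prec$ on every pair not contained in $S$. Consequently no $u\notin S$ satisfies $i\preceq u\preceq j$ or $l\preceq u\preceq k$. In particular, $S$ is a union of classes of $\prec$.

*Step 3: $|S|\ne3$.*

Otherwise, after transposing $L'$ if necessary, we may assume that $j=k$. Then $z=E_{ij}+sE_{jl}$.

Suppose that $i,j,l$ lie in three different classes. Then $l\prec j$, so $L'$ contains some $z'=E_{lj}+s'E_{ji}$. Here $s'\ne0$, since otherwise $z+z'$ is singular and not nilpotent. Also $L'$ contains $E_{li}$ or $E_{il}$. Hence it contains $z+E_{li}$ or $z'+E_{il}$, and each of these is a $3$-cycle. This is impossible.

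So $S$ is the union of two classes, which are consecutive by Step 2. One of them has two elements, so there are $d$ classes in all. Take one index from each class before $S$, then $i,j,l$, then one index from each class after $S$. This is a path with $d$ edges. The space $L'$ contains $z$ and the units of all the other edges. Since $n>3$, those other edges include the first or the last one, contrary to (2).

*Step 4: the case $|S|=4$.*

If $l\prec k$, then $L'$ contains $z+E_{lk}+s'E_{ji}$ for some $s'$. This matrix is singular because $n\geqslant5$, and it is invertible on $Fe_k+Fe_l$. That is impossible, so $l\sim k$. Classes of sizes $3$ and $1$ cannot coexist, so the classes in $S$ are $\{i\}$, $\{j\}$ and $\{k,l\}$.

The same argument shows that a nonzero $\phi'_{ik}$ or $\phi'_{lj}$ would require $j\sim l$ or $k\sim i$. Thus only $\phi'_{ij}$ is nonzero. By transitivity of $\prec'$, the classes $\{i\}$ and $\{j\}$ are consecutive. There are $d$ classes, and $d\geqslant4$ because $n\geqslant5$.

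Run through the classes in order, taking one index from each, except that we take both $k$ and $l$, in that order. This is a path with $d$ edges. By (2), the edges $i\to j$ and $k\to l$ are its two end edges, and $\binom mr=0$ in $F$ for $0<r<m$. So $m\geqslant3$ is a power of $\operatorname{char}F$, and the sequence of class sizes is $(2,k_1,\dots,k_{m-2},1,1)$ or its reverse, with all $k_r\in\{1,2\}$.

*Step 5: return to $L$.*

By Step 4, the order $\prec$ determines $i$, $j$ and $\{k,l\}$, independently of $\varrho$. Hence $\Gamma$ lies in the span of $\epsilon_j-\epsilon_i$ and $\epsilon_k-\epsilon_l$. Every weight therefore vanishes when we identify $i$ with $j$ and $k$ with $l$.

Suppose that $E_{ce}$ occurs in $\phi_{ab}$ with $(a,b)\ne(i,j)$. Then $c$ is identified with $a$, and $e$ with $b$. This gives $c\prec e$, which is excluded. So, after reordering the basis, $L$ is spanned by an algebra $A(2,k_1,\dots,k_{m-2},2)$ and the matrix $E_{ij}+\phi_{ij}$. The latter is diagonal apart from two nonscalar $2\times2$ corner blocks.

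Subtracting an eigenvalue makes this matrix nilpotent. It then consists of two nonzero nilpotent corner blocks. Conjugation within these blocks takes it to $E_{12}+E_{n-1,n}$. ∎

**Proof of Theorem 2.** The stated algebras have the stated properties, by Lemma 14 in the linked case.

Conversely, Lie nilpotence of index $m$ passes from $L$ to $\bar L$. So does the $m$-Engel condition when $|F|\geqslant m$, because a homogeneous polynomial of degree at most $|F|$ that vanishes at all $F$-points is zero. Thus Proposition 16 applies to $\bar L$. In (a), Lemma 14 excludes the linked algebras.

Lemma 8 gives $L=FI\oplus J$, with $\bar J$ the radical of $\bar L$. Indeed, (i) applies when there are two blocks, and (ii) applies when there are $s+1\geqslant3$ blocks. For a linked algebra, (ii) applies with $s=d$.

Choose a basis of $F^n$ adapted to the flag of subspaces $F^nJ^r$. In the block case, $L$ then lies in a block algebra of the same dimension and so equals it. In the linked case, $\bar J$ is a hyperplane $x_{12}=cx_{n-1,n}$, with $c\ne0$, in the radical of $A(1,1,k_1,\dots,k_{m-2},1,1)$. It is defined over $F$, so $c\in F$. Rescaling $e_1$ makes $c=1$. ∎

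## 6. Subalgebras of nearly maximum dimension

Write $h=h_F(m)$, a number that depends only on $m$ and $\operatorname{char}F$. We begin with the construction.

**Proposition 17.** *For $n>d$ there is a subalgebra $FI\oplus J$ of $\mathbb M_n(F)$, Lie nilpotent of index $m$, whose radical satisfies $J^d\ne0$ and $\dim J=t(n-1)+h$.*

*Proof.* Let $p_1,\dots,p_d$ be positive integers with sum $n-1$ that differ by at most $1$. Put $k_1=p_1$, $k_d=p_d$, and $k_i=p_i-1$ for $1<i<d$. We attach an interval to each of the $n$ indices. For each $i$, give $k_i$ indices the interval $[i,i]$. Call the remaining indices $v_1,\dots,v_m$, and give $v_r$ the interval $[r,r+1]$. Also choose indices $v_0$ and $v_d$ with intervals $[1,1]$ and $[d,d]$.

Let $N_0$ be spanned by the $E_{ab}$ for which the interval of $a$ lies strictly to the left of that of $b$. The number of pairs of indices whose intervals meet is
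$$\sum_i\binom{k_i}2+\sum_{r=1}^m(k_r+k_{r+1})+m-1=\sum_i\binom{p_i}2+n-1.$$
Hence $\dim N_0=t(n-1)$.

Let $\omega=X_{j(1)}\cdots X_{j(d)}$ be a null word that uses the letters $X_1,\dots,X_h$. Put
$$z_j=\sum_{r:\,j(r)=j}E_{v_{r-1}v_r},\qquad J=N_0\oplus\operatorname{span}\{z_1,\dots,z_h\}.$$
Then $J^2\subseteq N_0$, $J$ is nilpotent, and $z_{j(1)}\cdots z_{j(d)}=E_{v_0v_d}\ne0$. A commutator of $d$ of the $z_j$ equals $E_{v_0v_d}$ times the coefficient of $\omega$ in the corresponding commutator of letters. It is therefore zero.

It remains to show that a product of $d$ elements of $J$ vanishes if one factor lies in $N_0$. Otherwise there is a path $u_0\to\dots\to u_d$, made of edges from $N_0$ and edges $v_{r-1}\to v_r$, in which some edge $u_s\to u_{s+1}$ comes from $N_0$.

Every edge except $v_m\to v_d$ increases the right endpoint, and no edge leaves $v_d$. So the right endpoint of $u_s$ is at least $s+1$. Symmetrically, the left endpoint of $u_{s+1}$ is at most $s+1$. This contradicts the definition of $N_0$. ∎

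For the upper bound, assume first that $F$ is algebraically closed. Call a subspace $N\subseteq\mathbb M_n(F)$ *admissible* if $N^n=0$ and $N$ is Lie nilpotent of index $m$. This is a closed condition. We need a degeneration that retains a nonzero product of length $d$.

**Lemma 18.** *Let $J$ be admissible with $J^d\ne0$. There exist an admissible $N$ with $\dim N=\dim J$, elements $x_1,\dots,x_d\in N$, and a decomposition $F^n=W\oplus U$ with $W=W_0\oplus\dots\oplus W_d$, such that:*

(a) *$Ux_i=0$ and $W_rx_i\subseteq W_{r+1}$, where $W_{d+1}=0$;*

(b) *$\dim W_0=\dim W_d=1$, and $W_r$ is spanned by the images of $W_0$ under the words of length $r$ in the $x_i$;*

(c) *each nonzero vector of $W_r$ has nonzero image under some word of length $d-r$;*

(d) *for a suitable basis of $U$, the space $N$ is the direct sum of a graded subspace $N_W$ of $\operatorname{End}W$, subspaces of the spaces $\operatorname{Hom}(Fu,W_r)$ and $\operatorname{Hom}(W_r,Fu)$, and some of the lines $FE_{uu'}$, where $u\ne u'$ run through that basis.*

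*In particular, every $W_r$ is nonzero and $\dim W=O(1)$.*

*Proof.* Let $\mathcal Z$ be the set of $d$-tuples of matrices that lie in some admissible space of dimension $\dim J$. It is closed, because the Grassmannian is complete. It is stable under conjugation and under multiplication by scalars. Regard a tuple as a module over the free algebra on $d$ generators.

Start with a tuple in $J$ whose product is nonzero, and let $V^r$ be the sum of the images of all words of length $r$ in this tuple. The induced tuple of degree one on $\bigoplus_rV^r/V^{r+1}$ is a limit of scalar multiples of conjugates, so it lies in $\mathcal Z$. Since $V^d\ne V^{d+1}$, some word of length $d$ acts nontrivially on this graded module.

Choose a graded subquotient $W$ of least dimension on which a word $\omega$ of length $d$ acts nontrivially. Take a homogeneous $v\in W$ with $v\omega\ne0$, and shift the grading so that $v$ has degree $0$. By minimality, $v$ generates $W$, and every nonzero graded submodule contains $v\omega$. This gives (b) and (c).

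Our module has a filtration with one factor $W$ and all other factors trivial of dimension one. The direct sum of the factors is a limit of conjugates, so it lies in $\mathcal Z$. This gives a tuple satisfying (a), and an admissible $N$ containing it.

Finally, give weight $r$ to a basis of $W_r$ and weight $(2d+1)3^j$ to the $j$th basis vector of $U$. Replace $N$ by its initial space. This still contains the $x_i$, which are homogeneous. The degrees separate the summands listed in (d), and nilpotence rules out diagonal entries on $U$. ∎

**Proposition 19.** *If $n$ is sufficiently large in terms of $m$, every admissible $J$ with $J^d\ne0$ has dimension at most $t(n-1)+h$.*

*Proof.* Take $N$ as in Lemma 18, and suppose that $\dim N>t(n-1)+h$. Put $\delta_r=\dim W_r$ and $\delta=\dim W$. Let $G$ be the digraph on the basis of $U$ defined by the units in $N$. It is acyclic, since $N$ is nilpotent, and it has no path with $d$ edges.

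*Step 1: removing vertices of small degree.*

The *degree* of a vertex $u$ is the total dimension of the summands in (d) that involve $u$. As in the usual stability arguments for graphs, if some vertex has degree less than $t(n-1)-t(n-2)$, delete it together with these summands. Repeat this with the new value of $n$ for as long as possible.

Each deletion preserves admissibility and (a)–(d), and increases $\dim N-t(n-1)$. By Theorem 1, applied to $FI+N$, this difference is always less than the current value of $n$. So the process stops before $n$ has halved.

We may thus assume that every vertex has at least $(1-1/d)n-O(1)$ neighbours in $G$. For large $n$, any $d-1$ vertices then have a common neighbour. Hence each vertex $u$ lies in a complete subgraph on $d$ vertices, and so on a path $u_1\to\dots\to u_d$. Fix such a path for each $u$, and let $i(u)$ be the position of $u$ on it.

If $u\to u'$, then $i(u)<i(u')$. Otherwise, joining the beginning of the first path to the end of the second would give a path with at least $d$ edges, since $G$ is acyclic. Let $k_i$ be the number of vertices with $i(u)=i$. Then $G$ has at most $\sum_{i<j}k_ik_j$ edges.

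*Step 2: maps between $U$ and $W$.*

We use an observation from [18, Proposition 23]: if $y_2,\dots,y_d$ kill a vector $v$, then $v[y_1,\dots,y_d]=vy_1\cdots y_d$.

Let $u=u_i$ lie on the path $u_1\to\dots\to u_d$. Suppose that $0\ne z\in N\cap\operatorname{Hom}(Fu,W_r)$ with $r\leqslant i$. By (c), some product
$$E_{u_1u_2}\cdots E_{u_{i-1}u_i}\,z\,x_{j_1}\cdots x_{j_{d-i}}$$
is nonzero on $u_1$. It has $d$ factors, all in $N$, and all but the first kill $u_1$. This contradicts Lie nilpotence.

Similarly, suppose that $0\ne z\in N\cap\operatorname{Hom}(W_r,Fu)$ with $r\geqslant i-1$. By (b), some product
$$x_{j_1}\cdots x_{j_{i-1}}\,z\,E_{u_iu_{i+1}}\cdots E_{u_{d-1}u_d}$$
is nonzero. Transposition leads to the same contradiction. Therefore
$$\dim N\leqslant\dim N_W+\sum_{i<j}k_ik_j+\sum_{i=1}^dk_i(\delta-\delta_{i-1}-\delta_i). \tag{3}$$

We have $\sum_ik_i=n-\delta$, and so $\sum_i(k_i+\delta_{i-1}+\delta_i)=n+\delta-2$. The right side of (3) is
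$$\frac{n^2}2-\frac12\sum_i(k_i+\delta_{i-1}+\delta_i)^2+O(1)\leqslant t(n)-\frac{\delta-2}d\,n+O(1).$$
On the other hand, $t(n-1)=t(n)-\frac{d-1}dn+O(1)$. For large $n$ this forces $\delta\leqslant d+1$, so every $\delta_r$ equals $1$. Now (3) and (1) give
$$\dim N\leqslant\dim N_W+t(n-d-1)+(d-1)(n-d-1)=\dim N_W+t(n-1)-\binom d2. \tag{4}$$

*Step 3: the space $N_W$.*

A suitable linear combination of the $x_i$ acts on $W$ as a single Jordan block. Its only invariant complete flag consists of the spaces $W_r\oplus\dots\oplus W_d$. As $N_W$ generates a nilpotent algebra, it is strictly triangular with respect to this flag. Hence $\dim N_W\leqslant\binom d2+\dim H$, where $H$ is the part of $N_W$ that maps each $W_{r-1}$ into $W_r$.

The $d$ superdiagonal entries define nonzero linear forms $\ell_1,\dots,\ell_d$ on $H$, and these span $H^*$. Select a basis of $H^*$ from among them, with dual basis $z_1,\dots,z_s$. Let $j(r)$ be the least $j$ with $\ell_r(z_j)\ne0$. The word $\omega=X_{j(1)}\cdots X_{j(d)}$ uses all $s$ letters.

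The corner entry of $z_{j_1}\cdots z_{j_d}$ is $\prod_r\ell_r(z_{j_r})$. It vanishes unless $j_r\geqslant j(r)$ for all $r$. So $\omega$ is the only rearrangement of its letters with nonzero value at $z_1,\dots,z_s$. Since every commutator of these $d$ letters has value zero, $\omega$ is null. Thus $\dim H\leqslant h$, and (4) contradicts our assumption. ∎

**Proof of Theorem 3.** Proposition 17 gives the lower bound. Let $F$ be arbitrary, let $n$ be large, and let $R$ be a subalgebra that is Lie nilpotent of index $m$ with $\dim R>M(d,n-1)+h$.

The increments of $t$ are nondecreasing, so $M(d,a)+M(d,n-a)\leqslant M(d,n-1)+1$ for $0<a<n$. By Lemma 9 and Theorem 1, $\bar R$ is local. Hence $\bar R=\bar FI\oplus J'$, where $J'$ is the radical, and Proposition 19 gives $J'^d=0$.

If $m=1$, Lemma 8(i) applies. If $m\geqslant2$, then $\dim R>M(m,n)$, so $R$ is not Lie nilpotent of index $m-1$, and Lemma 8(ii) applies with $s=m$. Thus $R=FI\oplus J$ with $J^d=0$. A basis adapted to the subspaces $F^nJ^r$ places $R$ in some $A(k_1,\dots,k_d)$. ∎

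## 7. Lie solvable spaces and artinian rings

**Proof of Theorem 4.** Put $q=2^{m-1}$. The examples are those of Domokos [5]. If $n\leqslant q$, take all upper triangular matrices.

If $n>q$, choose nonnegative $k_1,\dots,k_{2q}$ with sum $n$, differing by at most $1$, and with every $k_{2i-1}$ positive. Group the blocks in consecutive pairs, and adjoin to $A(k_1,\dots,k_{2q})$ the identity matrices of the $q$ double blocks. The resulting algebra has the stated dimension, and its diagonal double blocks are commutative. So every product of $q$ commutators vanishes, and the algebra is Lie solvable of index $m$.

For the upper bound we may assume that $F$ is algebraically closed. The Lie solvable subspaces, or subalgebras, of index $m$ and of a given dimension form a closed subset of a Grassmannian that is stable under conjugation. By Borel's theorem, a connected solvable algebraic group acting on a nonempty projective variety has a fixed point. So we may assume that $L$ is stable under conjugation by the invertible upper triangular matrices. Then $L$ is spanned by a space $D$ of diagonal matrices and by matrix units. Both $L$ and $[L,L]$ are stable under commutation with upper triangular matrices.

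Suppose that $E_{ba}\in L$ with $a<b$. Conjugation by $I+E_{ab}$ shows that $E_{ab}$ and $E_{aa}-E_{bb}$ lie in $L$. If $\operatorname{char}F\ne2$, this is impossible because $\mathfrak{sl}_2$ is perfect. If $L$ is a subalgebra, it contains a copy of $\mathbb M_2(F)$, which is impossible for $m\leqslant2$. So $L$ is upper triangular.

Since $L$ satisfies a monic identity of degree $2q$, Lemmas 6 and 7 (with $2q$ in place of $d$) give
$$\dim L\leqslant M(2q,n)-1+\dim D.$$
Let $a_1<\dots<a_s$ be the indices $a$ such that some element of $D$ has different entries in positions $a$ and $a+1$. Then $\dim D\leqslant s+1$. For each such $a$, the unit $E_{a,a+1}$ lies in $L$, and hence in $[L,L]$. So $E_{ab}\in[L,L]$ for every $b>a$.

Thus $[L,L]$ contains the units along the path $a_1\to\dots\to a_s\to n$. It satisfies a monic identity of degree $q$, so $s<q$. Therefore $\dim D\leqslant\min(n,q)$. ∎

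**Proof of Theorem 5.** We write maps on the right, and identify a field $K$ with the multiplication operators in $\operatorname{End}_kK$.

(a) A right artinian Engel ring is a finite product of local rings [18, Proposition 7]. By Lemma 10, $M(d,a)+M(d,b)\leqslant M(d,a+b)$. So we may assume that $R$ is local, with radical $J$.

The division ring $K=R/J$ satisfies a polynomial identity, so by Kaplansky's theorem it is finite dimensional over its centre $Z$. If $Z$ is finite, $K$ is commutative by Wedderburn's theorem. Otherwise the Engel identity passes to $K\otimes_Z\bar Z\cong\mathbb M_r(\bar Z)$, and this forces $r=1$. Thus $K$ is a field.

Take a composition series $V_1\supset\dots\supset V_{n+1}=0$ of the faithful module. For $1\leqslant a<b\leqslant n+1$, define the ideal
$$I_{ab}=\{x\in J:V_{a+1}x=0,\ V_ax\subseteq V_b\}.$$
Since $I_{a,n+1}=I_{a-1,a}$ for $a\geqslant2$, these ideals form a chain from $J$ to $0$. Its factors are $Q_{ab}=I_{ab}/I_{a,b+1}$, for $a<b\leqslant n$. Each $Q=Q_{ab}$ embeds as a $K$-bimodule in
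$$\operatorname{Hom}_k(V_a/V_{a+1},V_b/V_{b+1})\cong\operatorname{End}_kK,$$
and has finite right dimension over $K$.

We claim that $Q\subseteq K$. The maps $\xi\mapsto[\xi,\alpha]$, for $\alpha\in K$, commute and are right $K$-linear. By the Engel condition they are nilpotent on $Q$. If $Q\not\subseteq K$, they have a common nonzero null vector in $(Q+K)/K$. So some $\xi\notin K$ satisfies $[\xi,\alpha]\in K$ for every $\alpha\in K$. The map $\alpha\mapsto[\xi,\alpha]$ is a $k$-derivation of $K$, so it is zero. Then $\xi$ is $K$-linear, that is, $\xi\in K$. This contradiction proves the claim.

Consequently the length of $J$ is the number of edges in the digraph with edges $a\to b$ for $Q_{ab}\ne0$. This digraph is acyclic. Suppose that it has a path $u_0\to\dots\to u_d$. Choose $x_r\in I_{u_{r-1}u_r}$ with nonzero image in $Q_{u_{r-1}u_r}$, and choose $v\in V_{u_0}\setminus V_{u_0+1}$. By the claim, each $x_r$ induces a bijection between the corresponding composition factors, so $vx_1\cdots x_d\ne0$.

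Consider any other ordering of the factors, and let $r$ be the first position not occupied by $x_r$. The first $r$ factors send $v$ into $V_{u_{r-1}+1}$. This submodule is killed by $x_r$, which comes later. So every other ordering kills $v$, contrary to Lemma 7(a). Lemma 6 now gives $\operatorname{length}J\leqslant t(n)$, as required.

(b) Let $\partial_1,\dots,\partial_s$ be the given derivations, and put
$$Q=K+\partial_1K+\dots+\partial_sK\subseteq\operatorname{End}_kK.$$
By the Leibniz rule, $Q$ is a $K$-bimodule of dimension $s+1$ on each side, and $[Q,K]\subseteq K$. The ring
$$R=\left\{\begin{pmatrix}\alpha&\xi\\0&\alpha\end{pmatrix}:\alpha\in K,\ \xi\in Q\right\}$$
is local and has length $s+2$ on each side. Every commutator has $\alpha=0$ and $\xi\in K$, and is therefore central. The right module $K\oplus K$ is faithful and has length $2$. ∎

Taking $K=\mathbb Q(T_1,\dots,T_s)$ shows that, without a hypothesis on derivations, the length of $R$ has no bound at all in terms of $m\geqslant2$ and the length of a faithful module.

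## 8. Two illustrative examples

The restriction $n\geqslant5$ in Theorem 2 is needed. In characteristic $2$, the block diagonal space $\mathfrak{sl}_2(F)\oplus\mathfrak{sl}_2(F)\subseteq\mathbb M_4(F)$ is Lie nilpotent of index $2$ and has dimension $6=M(3,4)$. It is not closed under multiplication.

The restriction $|F|\geqslant m$ in Theorem 2(b) cannot be omitted either. Let $F=\mathbb F_2$, and consider the matrices in $A(1,1,1,1,1)$ with
$$x_{12}+x_{23}+x_{34}+x_{45}=0.$$
They form an algebra of dimension $10=M(4,5)$. For $x,y$ in its radical, $[x,{}_3y]$ depends only on the superdiagonals, and by (2) it equals $\big(\sum_rx_r\prod_{s\ne r}y_s\big)E_{15}$. Either all four $y_s$ equal $1$ or at least two vanish. In both cases the sum is zero, so the algebra is $3$-Engel.

This algebra contains a nilpotent Jordan block of size $5$, so it is not conjugate to a block algebra with four blocks. There are no linked algebras for $m=3$ in characteristic $2$.

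## 9. Open questions

(1) Our proof of Theorem 3 requires $n$ to be large, whereas the examples exist for every $n\geqslant m+2$. Does the theorem hold in that whole range when $F$ is algebraically closed?

(2) Theorem 1 holds over every field. Which $m$-Engel spaces attain its bound when $|F|<m$?

(3) What is the maximum dimension of a Lie solvable subspace of index $m$ in characteristic $2$? The formula of Theorem 4 fails there, since $\mathbb M_2(F)$ is Lie solvable of index $3$.

## References

1. J. van den Berg, J. Szigeti, L. van Wyk and M. Ziembowski, *Lie solvability in matrix algebras*, Linear Multilinear Algebra 67 (2019), 777–798.
2. R. A. Brualdi and K. L. Chavey, *Linear spaces of Toeplitz and nilpotent matrices*, J. Combin. Theory Ser. A 63 (1993).
3. L. Cagliero and N. Rojas, *A lower bound for faithful representations of nilpotent Lie algebras*, arXiv:1407.0226.
4. R. C. Cowsik, *A short note on the Schur–Jacobson theorem*, Proc. Amer. Math. Soc. 118 (1993).
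5. M. Domokos, *On the dimension of faithful modules over finite dimensional basic algebras*, Linear Algebra Appl. 365 (2003).
6. J. Draisma, H. Kraft and J. Kuttler, *Nilpotent subspaces of maximal dimension in semisimple Lie algebras*, Compos. Math. 142 (2006).
7. G. Duchamp and J.-Y. Thibon, *Le support de l'algèbre de Lie libre*, Discrete Math. 76 (1989).
8. W. H. Gustafson, *On maximal commutative algebras of linear transformations*, J. Algebra 42 (1976).
9. N. Jacobson, *Schur's theorems on commutative matrices*, Bull. Amer. Math. Soc. 50 (1944).
10. B. Mathes, M. Omladič and H. Radjavi, *Linear spaces of nilpotent matrices*, Linear Algebra Appl. 149 (1991).
11. R. Meshulam, *On the maximal rank in a subspace of matrices*, Quart. J. Math. Oxford 36 (1985).
12. I. Michos, *On the support of the free Lie algebra: the Schützenberger problems*, arXiv:0807.3519.
13. M. Omladič, H. Radjavi and K. Šivic, *On approximate commutativity of spaces of matrices*, arXiv:2209.08074.
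14. L. Rédei, *Ein kombinatorischer Satz*, Acta Litt. Sci. Szeged 7 (1934).
15. I. Schur, *Zur Theorie der vertauschbaren Matrizen*, J. Reine Angew. Math. 130 (1905).
16. C. de Seguins Pazzis, *Spaces of matrices with a sole eigenvalue*, arXiv:1105.1872.
17. V. Shchastnyi, *A sharp bound for the dimension of commutative matrix algebras with a given nilpotency index*, arXiv:2612.43037.
18. J. Szigeti, J. van den Berg, L. van Wyk and M. Ziembowski, *The maximum dimension of a Lie nilpotent subalgebra of $\mathbb M_n(F)$ of index $m$*, Trans. Amer. Math. Soc. 372 (2019), 4553–4583; arXiv:1608.04562.
19. L. van Wyk and M. Ziembowski, *Lie solvability and the identity $[x_1,y_1][x_2,y_2]\cdots[x_q,y_q]=0$ in certain matrix algebras*, Linear Algebra Appl. 533 (2017).
20. P. Turán, *On an extremal problem in graph theory* (in Hungarian), Mat. Fiz. Lapok 48 (1941).
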